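\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}

\title{Energy improvement in the complement of generalized Reifenberg-flat sets: a corrected statement and a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Lemenant's energy improvement theorem concerns a set that is close to minimal cones outside some small bad balls. It asserts that the normalized energy of minimizers in the complement decays, once the bad balls meeting a given sphere have been walled off. We show that this statement is false as it stands. It becomes true if the sphere is thickened to an arbitrarily thin shell and the round walls are replaced by walls of comparable size and area. Neither change can be omitted. The proof of the corrected theorem is short, uses no extension operator, and works in every dimension and for every exponent $\gamma<1$. When there are no bad balls, it gives the original statement.

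\section*{Introduction}

Let $B$ be the open unit ball of $\R^N$, $N\ge2$, and let $K\subset\bar B$ be closed. We call $u\in W^{1,2}(B\setminus K)$ an \emph{energy minimizer} in $B\setminus K$ if
\begin{equation}\label{EL}
\int_{B\setminus K}\nabla u\cdot\nabla w=0\quad\text{for all } w\in W^{1,2}(B\setminus K)\text{ vanishing near }\partial B .
\end{equation}
This holds whenever $u$ minimizes the Dirichlet integral for its own values on $\partial B\setminus K$. Put $\omega_2(0,r)=r^{1-N}\int_{B(0,r)\setminus K}|\nabla u|^2$. We are interested in the inequality
\begin{equation}\label{decay}
\omega_2(0,r)\le r^\gamma\,\omega_2(0,1),
\end{equation}
which holds with $\gamma=1$ when $K$ is a hyperplane through the origin.

With a view to the regularity of Mumford-Shah minimizers \cite{L2}, Lemenant \cite{L1} studied \eqref{decay} for sets close to a minimal cone. He observed that closeness at the unit scale is not enough, since $K$ may bound a thin tube that conducts energy to the center. We recall his hypotheses. All references to \cite{L1} are to the arXiv version.

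\begin{defin}
Let $2\le m\le N+1$, let $e_1,\dots,e_m$ be unit vectors forming a regular simplex centered at $0$, and let $z\in\R^N$. The complement $Z$ of the union of the convex open sets
$$\Gamma_k=\{x;\ (x-z)\cdot(e_k-e_j)>0\text{ for all }j\ne k\},\qquad 1\le k\le m,$$
is called a minimal cone centered at $z$. The $\Gamma_k$ are its chambers.
\end{defin}

In $\R^3$ the values $m=2,3,4$ give exactly the planes and the cones of type $\mathbb Y$ and $\mathbb T$. We write $Z_a=\{x;\ d(x,Z)\le a\}$. For a set $F$, let $\beta_F(x,t)$ be the infimum of the $b>0$ such that $F\cap B(x,t)\subset Z_{bt}$ for some minimal cone $Z\ni x$.

\begin{defin}\label{defmin}
Let $E\subset\bar B$ be closed, and let $B_i=B(x_i,r_i)$, $i\in I$, be balls centered on $E$, called bad balls. Put $F=E\setminus\bigcup_iB_i$. Then $E$, with these balls, is $(\eps_0,\eps)$-minimal if:

i) all the $r_i$ are at most $\eps$;

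ii) $\beta_F(x,t)\le\eps_0$ whenever $x\in F$ and $B(x,t)\subset B$;

iii) $E\subset Z_\eps$ for some minimal cone $Z$ centered at $0$;

iv) $\beta_E(x_i,t)\le\eps_0$ whenever $t>r_i$ and $B(x_i,t)\subset B$;

v) distinct components of $B\setminus Z_\eps$ lie in distinct components of $B\setminus E$.
\end{defin}

In \cite{L1} it is also assumed that $E$ contains $0$ and has finite area, and that the balls $2B_i$ have bounded overlap. Our proof does not need these conditions. Our counterexamples satisfy them, with an absolute bound on the overlap, and they satisfy ii) even with $\beta_E$ in place of $\beta_F$.

Tubes can still hide in the bad balls. To block them, Lemenant takes $\rho\in[\frac12,\frac34]$ and a constant $C_1>1$, and sets
$$I_\rho=\{i;\ B_i\cap\partial B(0,\rho)\ne\emptyset\},\qquad E^\rho=\Big(E\setminus\bigcup_{i\in I_\rho}C_1B_i\Big)\cup\bigcup_{i\in I_\rho}\partial(C_1B_i).$$
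His main result \cite[Theorem 9]{L1} is stated for $N=3$, $\eps_0\le10^{-5}$, $\gamma<0.8$ and $0<r<\frac12$. It says that if $\eps$ is small enough, then \eqref{decay} holds for every $(\eps_0,\eps)$-minimal set $E$, every $\rho$, and every minimizer in $B\setminus E^\rho$. \emph{We do not prove it in this form, because in this form it is false.}

\begin{theo}\label{counter}
Let $N=3$, $0<\eps_0\le10^{-5}$ and $L\ge1$. There is $c>0$ with the following property. For every $0<r<\frac14$ and every small enough $\eps$, there are an $(\eps_0,\eps)$-minimal set $E$ such that no ball $LB_i$ meets $\partial B(0,\frac12)$, and a function that minimizes the Dirichlet integral in $B\setminus E$ for its boundary values, such that
\begin{equation}\label{bad}
\omega_2(0,r)\ge\frac cr\,\omega_2(0,1)>0 .
\end{equation}
\end{theo}

Here $E^{1/2}=E$, whatever $C_1$ is, and \eqref{bad} contradicts \eqref{decay} as soon as $r<c$ and $\gamma\ge0$.

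We therefore make two changes. First, we thicken the sphere and put
$$I_{\rho,\tau}=\big\{i;\ B_i\text{ meets }\{x;\ \rho-\tau\le|x|\le\rho+\tau\}\big\},$$
so that $I_{\rho,0}=I_\rho$. Second, we change the shape of the walls, because round walls can themselves enclose a tube (Section \ref{round}). In Section \ref{walls} we define closed sets $W_i$, depending only on $E$ and $B_i$, such that
\begin{equation}\label{size}
2B_i\subset W_i\subset 75B_i,\qquad H^{N-1}(\partial W_i)\le C_Nr_i^{N-1}.
\end{equation}
Let $E^{\rho,\tau}$ be the closure of $E\cup\bigcup_{i\in I_{\rho,\tau}}W_i$. It is immaterial whether one removes a wall or only its boundary, since a minimizer has no energy inside. The corrected theorem reads as follows.

\begin{theo}\label{main}
Let $N\ge2$, $\gamma<1$, $0<r<\frac12$ and $0<\tau<\frac1{10}$. There is $\eps_2>0$ such that \eqref{decay} holds whenever $E$ is $(\eps_0,\eps)$-minimal with $\eps_0\le\frac1{200}$ and $\eps\le\eps_2$, $\rho\in[\frac12,\frac34]$, and $u$ is an energy minimizer in $B\setminus E^{\rho,\tau}$.
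\end{theo}

The walls remain small. By \eqref{size} and averaging over $\rho$, there is a $\rho$ for which their total area is at most $C(\tau+\eps)\sum_{i\in I}r_i^{N-1}$. The radius is chosen in this way in \cite{L2}, although we do not revisit that application here. Without bad balls the two changes disappear.

\begin{cor}\label{flat}
Let $N\ge2$, $\gamma<1$ and $0<r<\frac12$. There is $\eps>0$ such that, if $E$ is $(\frac1{200},\eps)$-minimal with $I=\emptyset$, then \eqref{decay} holds for every energy minimizer in $B\setminus E$.
\end{cor}

This is the case from which \cite{L1} deduces its Theorems 2 and 7, on Reifenberg-flat and strong minimal sets. Condition v) for those sets is quoted there from \cite{DDT}, and we do not reprove it.

As in \cite{L1}, which follows \cite[Theorem 8.19]{AFP}, we argue by compactness, and the issue is to exclude a concentration of energy on the limit cone. In \cite{L1} this relies on a recentering lemma, an orientation lemma and a Whitney extension. The later treatment of the flat case for the Griffith energy \cite{LL} also uses an orientation lemma and an extension. We need none of these. For a cutoff function $\eta$, testing \eqref{EL} with $\eta u$ gives $\int\eta|\nabla u|^2=-\int u\nabla u\cdot\nabla\eta$. The right side passes to the limit as soon as $u$ is bounded in some $L^p$, $p>2$, on the shell that carries $\nabla\eta$. This bound comes from integrating $\nabla u$ along a single path from each point.

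Several ingredients are known. Escape paths were used for Mumford-Shah minimizers by Bonnet and David \cite{BD}; see also \cite{LLL}, and \cite[Section 6]{CDK} for polygonal paths in Reifenberg-flat domains. The potential estimate of Section \ref{integ} is the classical one for John domains, see \cite{Bo}. The logarithmic test function of Section \ref{relay} is Moser's \cite{Mo}. The walls and the counterexamples appear to be new.

Section \ref{cone} treats exact cones. Section \ref{geom} constructs the paths and the walls, and Section \ref{integ} derives the $L^p$ bound. Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{examples}, which is independent of the others, contains the counterexamples.

\section{Monotonicity for a minimal cone}\label{cone}

Let $Z$ be a minimal cone centered at $0$, let $\Gamma=\Gamma_k$ be one of its chambers, and put $S=\Gamma\cap\partial B$. The next bound is classical for convex spherical domains (see \cite{Es} for the smooth case). We give the standard derivation from the Gaussian Poincar\'e inequality.

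\begin{lem}\label{eigen}
If $f\in W^{1,2}(S)$ has mean zero, then $(N-1)\int_Sf^2\le\int_S|\nabla_S f|^2$.
\end{lem}

{\bf Proof :} We use the following case of the Brascamp-Lieb inequality \cite[Theorem 4.1]{BL}. If $V\in C^2(\R^N)$, $D^2V\ge\mathrm{Id}$, and $\mu$ is the probability measure proportional to $e^{-V}dx$, then $\mathrm{Var}_\mu G\le\int|\nabla G|^2d\mu$ for every Lipschitz function $G$. Take $V=\frac12|x|^2+n\sum_j\max(0,x\cdot(e_j-e_k))^3$ and let $n\to\infty$. The inequality then holds for the standard Gaussian measure $\mu$ conditioned on $\Gamma$.

By density we may assume that $f$ is smooth on the whole sphere. The function $G(x)=|x|f(x/|x|)$ has mean zero for $\mu$, and $|\nabla G|^2=f^2+|\nabla_Sf|^2$. Since $\int|x|^2d\mu=N$, we get $N\int_Sf^2\le\int_S(f^2+|\nabla_Sf|^2)$.\qed

\begin{lem}\label{mono}
If $v$ is an energy minimizer in $B\setminus Z$ and $0<r<1$, then
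$$\int_{B(0,r)}|\nabla v|^2\le r^N\int_B|\nabla v|^2 .$$
\end{lem}

{\bf Proof :} We work in one chamber. Let $(f_j)_{j\ge0}$ be an orthonormal basis of Neumann eigenfunctions of $S$. The eigenvalues satisfy $\lambda_0=0$ and, by Lemma \ref{eigen}, $\lambda_j\ge N-1$ for $j\ge1$. Write $v(s\sigma)=\sum_jv_j(s)f_j(\sigma)$. Testing \eqref{EL} with $\psi(s)f_j(\sigma)$ gives $(s^{N-1}v_j')'=\lambda_js^{N-3}v_j$. Since the energy is finite, $v_j=c_js^{\alpha_j}$, where $\alpha_j\ge0$ and $\alpha_j(\alpha_j+N-2)=\lambda_j$. Thus $\alpha_0=0$ and $\alpha_j\ge1$ for $j\ge1$. The lemma follows from
$$\int_{\Gamma\cap B(0,r)}|\nabla v|^2=\sum_{j\ge1}\alpha_jc_j^2\,r^{2\alpha_j+N-2}.\eqno\square$$

\section{Two geometric lemmas}\label{geom}

In this section and the next, $E$ is $(\eps_0,\eps)$-minimal with $\eps_0\le\frac1{200}$ and $\eps\le10^{-6}$. We write $d(x)=d(x,E)$. A \emph{path from} $x$ is a $1$-Lipschitz map $\xi:[0,\infty)\to\R^N$ with $\xi(0)=x$.

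\subsection{The escape lemma}

At small scales we use only one property of minimal cones. For every minimal cone $Z'$ and every point $y$, there is a unit vector $e$ such that
\begin{equation}\label{axis}
d(y+se,Z')\ge0.7\,s\qquad\text{for all }s\ge0 .
\end{equation}
Indeed, choose $k$ with $y\in\bar\Gamma_k$ and take $e=e_k$. Its scalar product with each inner normal $(e_k-e_j)/|e_k-e_j|$ of $\Gamma_k$ equals $|e_k-e_j|/2$, which is at least $1/\sqrt2$.

\begin{lem}\label{escape}
If $x\in B(0,\frac9{10})$ lies neither in $E$ nor in any $2B_i$, there is a path $\xi$ from $x$ such that $d(\xi(s))\ge s/18$ for all $s$.
\end{lem}

{\bf Proof :} Put $t_n=2^nd(x)$ and $y_0=x$. We construct points $y_n$ such that
$$d(y_n)\ge t_n,\qquad|y_{n+1}-y_n|=3t_n,\qquad d\ge t_n/3\ \text{ on }[y_n,y_{n+1}].$$
The polygonal line through them is the required path, because its length up to $y_{n+1}$ is less than $6t_n$.

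Suppose that $y=y_n$ has been constructed, and write $t=t_n$. Note that $|y-x|\le3t$. We claim that there is a minimal cone $Z'$ with
\begin{equation}\label{local}
E\cap B(y,5t)\subset Z'_{t/10}.
\end{equation}
If $t\ge10\eps$, take the cone of iii). Otherwise $B(y,31t)\subset B$, and there are two cases. If $B(y,5t)$ meets some $B_i$, then $2r_i\le|x-x_i|<r_i+8t$. Hence $r_i<8t$ and $B(y,5t)\subset B(x_i,18t)\subset B$, and iv) gives \eqref{local} since $18\eps_0<\frac1{10}$. If $B(y,5t)$ meets no bad ball, then $E\cap B(y,5t)\subset F$. Either this set is empty, or we apply ii) in a ball of radius $10t$ centered at one of its points.

Now let $e$ be given by \eqref{axis}. For $0\le s\le3t$ we have $B(y+se,2t)\subset B(y,5t)$, so
$$d(y+se)\ge\min(2t,\ 0.7s-0.1t).$$
The right side equals $2t$ for $s=3t$, and exceeds $t/3$ for $s\ge2t/3$. For $s\le2t/3$ we have $d(y+se)\ge t-s\ge t/3$. So we may take $y_{n+1}=y+3te$.\qed

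\subsection{The height function and the walls}\label{walls}

We want walls that do not obstruct the paths. Define
$$h(x)=\sup_\xi\ \inf_{s\ge0}\Big(d(\xi(s))-\frac s{18}\Big),$$
where $\xi$ runs over the paths from $x$. Clearly $h\le d$, and $h>-\infty$ since $E$ is bounded. Translating paths shows that $h$ is $1$-Lipschitz. The supremum is attained, by the Arzel\`a-Ascoli theorem. If $\xi$ is optimal, then using $\xi(s+\cdot)$ as a path from $\xi(s)$ gives
\begin{equation}\label{climb}
h(\xi(s))\ge h(x)+s/18 .
\end{equation}

For $i\in I$ put
$$\phi_i(x)=|x-x_i|+36\max(h(x),0).$$
This function is $37$-Lipschitz, and $|x-x_i|\le\phi_i(x)\le37|x-x_i|$ because $x_i\in E$. By the coarea formula there is $s_i\in(74r_i,75r_i)$ with $H^{N-1}(\{\phi_i=s_i\})\le37\,|75B_i|/r_i$. We set
$$W_i=\{\phi_i\le s_i\}.$$
Then \eqref{size} holds.

\begin{lem}\label{john}
If $x\in B(0,\frac9{10})$ lies neither in $E$ nor in any $W_i$, there is a path $\xi$ from $x$ such that $d(\xi(s),E\cup\bigcup_iW_i)\ge s/37$ for all $s$.
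\end{lem}

{\bf Proof :} Lemma \ref{escape} shows that $h(x)\ge0$. Let $\xi$ be an optimal path from $x$. By \eqref{climb} we have $d(\xi(s))\ge s/18$, and
$$\phi_i(\xi(s))\ge\phi_i(x)-s+2s>s_i+s .$$
Since $\phi_i$ is $37$-Lipschitz, $d(\xi(s),W_i)\ge s/37$.\qed

\section{Higher integrability from escape paths}\label{integ}

Let $\rho$ and $\tau$ be as in Theorem \ref{main}, and assume also that $\eps\le\tau/150$. Put
$$K=E^{\rho,\tau},\qquad A=\{x;\ \rho-\tau/2\le|x|\le\rho+\tau/2\}.$$
Then $K\subset Z_{76\eps}$, where $Z$ is the cone of iii). Let $e_1,\dots,e_m$ be the vectors defining $Z$. By v), the points $e_k/2$ lie in distinct components of $B\setminus K$. We may multiply a minimizer by a constant, and add a constant to it on each of these components. So any energy minimizer $u$ in $B\setminus K$ with nonzero energy can be \emph{normalized} by
$$\int_{B\setminus K}|\nabla u|^2=1,\qquad u(e_k/2)=0\quad(1\le k\le m).$$
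We extend $u$ and $\nabla u$ by $0$ outside $B\setminus K$. In this section $C$ depends only on $N$.

Since $u$ is harmonic,
\begin{equation}\label{mean}
|\nabla u(y)|\le Cs^{-N}\int_{B(y,s)}|\nabla u|\le Cs^{-N/2}\qquad\text{if }B(y,s)\subset B\setminus K .
\end{equation}
For $0<\delta<\frac14$, the set $U_\delta=\{y\in B;\ d(y,Z\cup\partial B)\ge\delta\}$ is a union of $m$ convex sets, each containing one of the points $e_k/2$. Hence
\begin{equation}\label{interior}
|u|\le C\delta^{-N/2}\ \text{ on }U_\delta\qquad\text{if }\delta\ge152\,\eps .
\end{equation}

\begin{lem}\label{Lp}
Every normalized energy minimizer in $B\setminus K$ satisfies $\|u\|_{L^p(A)}\le C$, where $p=\frac{2N}{N-1}>2$.
\end{lem}

{\bf Proof :} Let $x\in A\setminus K$. The walls $W_i$ with $i\notin I_{\rho,\tau}$ do not reach $A$, because $75\eps\le\tau/2$. So Lemma \ref{john} gives a path $\xi$ from $x$. As $|x|\le\frac45$, we have $B(\xi(s),s/37)\subset B\setminus K$ for $s\le\frac1{10}$.

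Let $y=\xi(\frac1{10})$. By \eqref{mean}, $|\nabla u|\le C$ on $\bar B(y,\frac1{740})$. By \eqref{axis}, this ball meets $U_{1/2000}$. Thus $|u(y)|\le C$ by \eqref{interior}. We now integrate \eqref{mean} along $\xi$ and use Fubini's theorem:
$$|u(x)|\le C+C\int_0^{1/10}s^{-N}\int_{B(x,2s)}|\nabla u(z)|\,dz\,ds\le C+C\int_B\frac{|\nabla u(z)|}{|x-z|^{N-1}}\,dz .$$
The kernel $|z|^{1-N}$ belongs to $L^q(B(0,2))$ for $q=\frac{2N}{2N-1}$, and $\frac1q+\frac12=1+\frac1p$. Young's convolution inequality concludes the proof.\qed

\section{Decay of energy for $(\eps_0,\eps)$-minimal sets}\label{proof}

{\bf Proof of Theorem \ref{main} :} Suppose that the theorem fails for some $N,\gamma,r,\tau$. Then there are $\eps_n\to0$, $(\frac1{200},\eps_n)$-minimal sets $E_n$, radii $\rho_n$, and normalized minimizers $u_n$ in the complement of $K_n=E_n^{\rho_n,\tau}$ such that
\begin{equation}\label{contra}
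\int_{B(0,r)}|\nabla u_n|^2>r^{N-1+\gamma}.
\end{equation}
After rotating and passing to a subsequence, the cone $Z$ of iii) does not depend on $n$, and $\rho_n\to\rho$. By \eqref{interior} we may also assume that the harmonic functions $u_n$ converge to some $v$ in $C^1_{loc}(B\setminus Z)$. Fatou's lemma gives $\int_B|\nabla v|^2\le1$. The sets $\Gamma_k\cap B$ are bounded and convex, so $v\in W^{1,2}(B\setminus Z)$.

We shall use twice that a sequence which converges almost everywhere in $B$, and is bounded in $L^q(B)$ for some $q>1$, converges in $L^1(B)$.

Fix $k$, and let $\Omega_n$ be the component of $B\setminus K_n$ that contains $e_k/2$. By v), $\1_{\Omega_n}\to\1_{\Gamma_k}$ almost everywhere in $B$. For $\varphi\in C_c^\infty(B)$, test \eqref{EL} with $\varphi\1_{\Omega_n}$. In the limit we get $\int_{\Gamma_k\cap B}\nabla v\cdot\nabla\varphi=0$. By density, $v$ is an energy minimizer in $B\setminus Z$.

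Next choose $\eta\in C_c^\infty(B(0,\rho+\tau/4))$ with $\eta\ge0$ and $\eta=1$ on $B(0,\rho)$. For large $n$, Lemma \ref{Lp} bounds $u_n$ in $L^p$ on the support of $\nabla\eta$. So $u_n\nabla u_n\cdot\nabla\eta$ is bounded in $L^q$, where $\frac1q=\frac1p+\frac12<1$. Testing \eqref{EL} with $\eta u_n$ and with $\eta v$, we obtain
$$\int\eta|\nabla u_n|^2=-\int u_n\nabla u_n\cdot\nabla\eta\ \longrightarrow\ -\int v\nabla v\cdot\nabla\eta=\int\eta|\nabla v|^2 .$$
Fatou's lemma on $B\setminus B(0,r)$ and Lemma \ref{mono} now give
$$\limsup_{n\to\infty}\int_{B(0,r)}|\nabla u_n|^2\le\int_{B(0,r)}|\nabla v|^2\le r^N .$$
Since $\gamma<1$, this contradicts \eqref{contra}.\qed

\section{Failure of the uncorrected statement}\label{examples}

In this section $N=3$ and $\rho=\frac12$. We write $x=(t,y)\in\R\times\R^2$ and $\ell(t)=\big||t|-\frac12\big|$, and we assume $\eps<r/2$. The constants $c,C>0$ do not depend on $\eps$ or $r$. All boundary values lie in $[-1,1]$, so minimizers exist by truncation and weak compactness. They satisfy \eqref{EL} for every $w$ with zero trace on $\partial B$.

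\subsection{One sphere does not suffice}\label{relay}

We build a tube that narrows near the sphere and is interrupted there. The gap is so short that a fixed proportion of the potential is transmitted across it.

\medskip
{\bf Proof of Theorem \ref{counter} :} \emph{The set.} Put $\kappa=1/(4L)$, $\theta=\eps_0\kappa/8$, and
$$a(t)=\min\big(\eps,\max(\eps^2,\ell(t))\big),\qquad J=\{t\in[-1,1];\ \ell(t)\ge\eps^2\}.$$
The function $a$ is $1$-Lipschitz, and $\int_0^1a^{-2}dt\le5\eps^{-2}$. Let
$$P=\{y_2=0\},\qquad T=\{(t,y);\ t\in J,\ |y|=\theta a(t)\},\qquad E=(P\cup T)\cap\bar B .$$
Cover $J$ by finitely many intervals $(t_i-r_i/2,t_i+r_i/2)$ with $t_i\in J$ and $r_i=\kappa a(t_i)$, in such a way that no point lies in three of them. The bad balls are $B_i=B((t_i,0),r_i)$. If $(t,y)\in2B_i$, then $\frac23\kappa a(t)\le r_i\le2\kappa a(t)$, so the overlap of the $2B_i$ is bounded by an absolute constant. Since $Lr_i\le\ell(t_i)/4$, no ball $LB_i$ meets $\partial B(0,\frac12)$.

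Conditions i), iii) and v) are clear, with $Z=P$. If $(t,y)\in T$ and $|t-t_i|<r_i/2$, then $|y|\le2\theta a(t_i)=\eps_0r_i/4$, and $(t,y)\in\frac34B_i$. Hence $F\subset P$, and $d(z,P)\le\eps_0|z-x|$ for all $z\in E$ and $x\in F$. This gives ii), even for $\beta_E$. Finally, if $s>r_i$ and $(t,y)\in T\cap B(x_i,s)$, then $|y|\le\theta(r_i/\kappa+s)\le\eps_0s$. This gives iv).

\emph{The function.} Consider the half-tube
$$Q=\{(t,y);\ |t|<1,\ y_2>0,\ |y|<\theta a(t)\}.$$
In $B$, its boundary lies in $E$ except for two windows, where $\ell(t)<\eps^2$. Fix an odd Lipschitz function $\psi$ with $\psi=0$ on $[0,\frac34]$ and $\psi=1$ on $[\frac78,1]$. Let $u$ minimize the Dirichlet integral in $B\setminus E$ with the boundary values of $\psi(t)\1_Q$. Then
\begin{equation}\label{upper}
\int_{B\setminus E}|\nabla u|^2\le C\eps^2 .
\end{equation}
Replace $u$ by its odd part in $t$, and then by $\mathrm{sign}(t)\min(|u|,1)$. Neither step increases the energy or changes the boundary values. So we may assume that $u$ is odd in $t$ and that $0\le u\le1$ for $t>0$. We extend $u$ to $Q\setminus B$ by $\mathrm{sign}(t)$.

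For a Sobolev function $f$ on $Q$, let $\bar f(t)$ be its mean on the cross-section at $t$. This is the mean of $f(t,\theta a(t)z)$ over $z$ in the unit half-disc. Differentiating in $t$ and using the Cauchy-Schwarz inequality, we get for $-1\le b<b'\le1$
\begin{equation}\label{section}
\int_b^{b'}a^2|\bar f'|^2dt\le C\int_{Q\cap\{b<t<b'\}}|\nabla f|^2 .
\end{equation}

\emph{The potential crosses the gap.} Let $x_*=(\frac12,0)$, and define
$$\zeta=\min(1,4t_+)\ \text{ in }Q,\qquad\zeta=\min\big(1,(3-\eps^{-2}|x-x_*|)_+\big)\ \text{ outside }Q .$$
Both formulas give $1$ near one window and $0$ near the other. So $\zeta\in W^{1,\infty}(B\setminus E)$, $\zeta=0$ for $t\le0$, and $\int|\nabla\zeta|^2\le C\eps^2$. For $\nu>0$ put, on $\{t>0\}$,
$$f=\log(u+\nu),\qquad w=\zeta^2\Big(\frac1{u+\nu}-\frac1{1+\nu}\Big),$$
and extend $w$ by $0$. The trace of $w$ on $\partial B$ vanishes, because $u=1$ on the part of $\partial B$ where $\zeta\ne0$. The bracket lies between $0$ and $1/(u+\nu)$. Testing with $w$ therefore gives $\int\zeta^2|\nabla f|^2\le2\int\zeta|\nabla f||\nabla\zeta|$, and so
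$$\int_{Q\cap\{t>1/4\}}|\nabla f|^2\le4\int|\nabla\zeta|^2\le C\eps^2 .$$
By \eqref{section},
$$|\bar f(1)-\bar f(\tfrac14)|^2\le C\eps^2\int_0^1a^{-2}dt\le C .$$
Since $\bar f(1)=\log(1+\nu)\ge0$, Jensen's inequality gives $\bar u(\frac14)+\nu\ge e^{-C}$. The constant does not depend on $\nu$, so $\bar u(\frac14)\ge c$.

\emph{Conclusion.} For $|t|\le\frac14$ the set $Q$ is a cylinder. Testing with $\varphi(t)\1_Q$, for $\varphi\in C_c^\infty(-\frac14,\frac14)$, shows that $\bar u$ is affine there. It is also odd, so its slope is at least $4c$. By \eqref{section},
$$\int_{B(0,r)\setminus E}|\nabla u|^2\ge\int_{Q\cap\{|t|<r/2\}}|\nabla u|^2\ge c\,\eps^2r .$$
Together with \eqref{upper}, this proves \eqref{bad}.\qed

\medskip
The example points to the gap in \cite[Section 4]{L1}. To glue the competitor along the sphere, the geometric function used there must vanish on $E\cap\partial B(0,\rho)$ away from the bad balls. The limit set $S_\infty$ of that proof then contains $Z\cap\partial B(0,\rho)$. The last step requires that no energy concentrate on this curve, and nothing prevents it from doing so.

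\subsection{Round walls do not suffice}\label{round}

Fix $0<\eps_0\le10^{-5}$, $0<\tau<\frac1{10}$ and $C_1>1$. We show that Theorem \ref{main} fails if the $W_i$ are replaced by the closed balls $C_1\bar B_i$.

Let $Y$ be a cone of type $\mathbb Y$ with faces $\{(t,sc_k);\ s\ge0\}$, where $c_1,c_2,c_3\in\R^2$ are unit vectors. Put $\theta=\eps_0/(4C_1)$, let $\eps$ be small, and set
$$J=\{t\in[-1,1];\ \ell(t)\ge\tau+\theta\eps/2\},\quad T=J\times\{|y|=\theta^2\eps\},\quad E=(Y\cup T)\cap\bar B .$$
We use two families of bad balls. Those of the first have radius $\theta\eps/2$ and centers $(t,0)$, with $t$ in a maximal $\theta\eps/8$-separated subset of $J$. They cover the $\theta\eps/4$-neighborhood of $T$, and their indices are not in $I_{\rho,\tau}$. For the second family, subdivide the two intervals $\{\ell\le\tau\}$ by points $t_j$, endpoints included, with steps between $\eps/4$ and $\eps/2$. Take the balls of radius $\eps\sqrt{1-\theta^2/4}\,/C_1$ centered at the points $(t_j,\eps c_k)$. Their indices are in $I_{\rho,\tau}$. All centers lie on $Y$, all radii lie in $[\theta\eps/2,\eps]$, and $E\subset Y_{\theta^2\eps}$. So $E$ is $(\eps_0,\eps)$-minimal.

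Let $K$ be the union of $E$ and the balls $C_1\bar B_i$ of the second family. These balls miss the cylinder $\{|y|<\theta^2\eps/8\}$. On the other hand $\max_k2y\cdot c_k\ge|y|$, so their union contains the solid tori
$$\{(t,y);\ (t-t_j)^2+\theta^2\eps^2/4\le|y|(\eps-|y|)\}.$$
Consecutive tori overlap, and the extreme ones contain the four boundary circles of $T$ inside $B$. Thus the walls close the gaps of $T$ without blocking it. More precisely, $B\setminus K$ has a component $Q\subset\{|y|<\eps\}$ that contains one of the three sectors of $B\cap\{|y|<\theta^2\eps/8\}$.

Put $u_0=\max(-1,\min(1,2t/r))\1_Q$. Let $u$ minimize the Dirichlet integral in $B\setminus K$ with the boundary values of $u_0$, and let $\mathcal E$ be its energy. On almost every line parallel to the axis in that sector, $u$ goes from $-1$ to $1$. Hence $\mathcal E\ge c\eps^2$. Testing with $u-u_0$ gives
$$\mathcal E^2=\Big(\int\nabla u\cdot\nabla u_0\Big)^2\le\frac{C\eps^2}r\int_{B(0,r)\setminus K}|\nabla u|^2 ,$$
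and \eqref{bad} follows again.

\end{document}
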